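\documentclass[10pt]{amsart}

\usepackage{amsthm,amssymb,amsmath,amsfonts,microtype}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}{\mathrm{op}}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\numberwithin{equation}{section}

\begin{document}

\title[Gaussian colorings and monochromatic boxes]{Gaussian colorings and the dimension\\ needed for a monochromatic box}
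\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $B$ be the vertex set of a $d$-dimensional box, with $d\geq 2$. We show that the least $n$ for which every $r$-coloring of $\R^n$ contains a monochromatic isometric copy of $B$ is $2^{d+O(\log d)}\log r$, uniformly in $r\geq2$ and in the side lengths. In particular the number of colors needed to avoid $B$ in $\R^n$ grows exponentially with base $1+2^{-d+O(\log d)}$, so the exponential loss in the product theorem of Frankl and R\"odl cannot be removed. We also obtain lower bounds on the dimension for arbitrary configurations and their direct products. The colorings are sign patterns of random polynomials on a torus, which we analyze by chaining.
\end{abstract}

\maketitle

\setlength{\parskip}{3pt}

\section{Introduction}

\subsection{Existing Results I: Monochromatic Boxes in $\R^n$}

Let $X$ be a finite subset of a Euclidean space with at least two points. A coloring of $\R^n$ \emph{avoids} $X$ if no isometric copy of $X$ is monochromatic. We write $\chi(\R^n,X)$ for the least number of colors in such a coloring, and
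\[
N(X,r):=\min\{n\,:\,\chi(\R^n,X)>r\}
\]
for the least dimension in which $r$ colors are not enough, with $N(X,r)=\infty$ if there is none. By a \emph{$d$-dimensional box} we mean a set $\{0,t_1\}\times\cdots\times\{0,t_d\}$ with all $t_i>0$, and $Q_d=\{0,1\}^d$ denotes the unit cube.

Boxes are the basic examples of Euclidean Ramsey theory.

\begin{thmA}[Erd\H{o}s, Graham, Montgomery, Rothschild, Spencer, and Straus \cite{EGMRSS1}]
For every box $B$ and every $r\geq2$ one has $N(B,r)<\infty$.
\end{thmA}

Frankl and Wilson \cite{FW} proved that $\chi(\R^n,Q_1)$ grows exponentially in $n$. By means of a product theorem, Frankl and R\"odl extended this to all boxes.

\begin{thmB}[Frankl and R\"odl \cite{FR}]
For every box $B$ there is an $\eps>0$ such that $\chi(\R^n,B)\geq(1+\eps+o(1))^n$ as $n\to\infty$.
\end{thmB}

Explicit values of $\eps$ were worked out by Sagdeev \cite{Sag1,Sag2}. They are exponentially small in $d$, since the product theorem loses a constant factor with each new side. For example, the regular simplex with $d\geq5$ vertices lies in a $d$-dimensional cube, and this route gives it the value $\eps=d^{-2}2^{-d}$, see \cite[Section 1.1]{KSZ}. For simplices the loss is a defect of the method: Kupavskii, Sagdeev, and Zakharov \cite{KSZ} replaced products by tree-like structures and obtained an $\eps$ of order $1/d$.

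In the other direction, Prosanov \cite{Pros} found an explicit $c(X)\leq3$ with $\chi(\R^n,X)\leq(c(X)+o(1))^n$, see also \cite{Sag2}. As noted in \cite{KSZ}, the known upper bounds are usually far from the lower ones. To our knowledge none of them gives a base exponentially close to $1$ for a $d$-dimensional box, and it has remained open whether the exponential loss is necessary for boxes themselves.

\subsection{New Results I: The Dimension Needed for a Box}

We show that it is necessary, and that the correct rate is $2^d$ for every choice of side lengths.

\begin{thm}\label{Box}
There are absolute constants $c,C>0$ such that the following hold for all $d\geq1$ and $r\geq2$.
\begin{itemize}
\item[(i)] The unit cube satisfies
\[
c\,\frac{2^d\log r}{d\log (2d)}\leq N(Q_d,r)\leq C\,2^d\log r.
\]
\item[(ii)] Every $d$-dimensional box $B$ satisfies
\[
c\,\frac{2^d\log r}{d^2\log (2d)}\leq N(B,r)\leq C\,2^d\log r.
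\]
\end{itemize}
The colorings which give the lower bounds are Borel measurable.
\end{thm}

One can read Theorem \ref{Box} either with $d$ fixed or with $n$ and $r$ fixed.

\begin{cor}\label{Base}\
\begin{itemize}
\item[(i)] Every $d$-dimensional box $B$ satisfies
\[
1+\frac{c}{2^d}\leq\liminf_{n\to\infty}\chi(\R^n,B)^{1/n}\leq\limsup_{n\to\infty}\chi(\R^n,B)^{1/n}\leq1+\frac{C\,d^2\log(2d)}{2^d},
\]
and for $B=Q_d$ the factor $d^2$ can be replaced by $d$.
\item[(ii)] If $s=n/\log r$ is large, then the largest $d$ for which every $r$-coloring of $\R^n$ contains a monochromatic copy of $Q_d$ is $\log_2s+O(\log\log s)$.
\end{itemize}
\end{cor}

\emph{Quantitative Remark.} Theorem \ref{Box} determines the dependence on $r$ and the exponential rate in $d$. It does not determine the polynomial factor in $d$. For cubes the remaining gap is $d\log d$. Apart from the logarithm, this is the factor that separates the savings in the exponent in the upper bound of Erd\H{o}s \cite{Erd} and the lower bound of Conlon, Pohoata, and Zakharov \cite{CPZ} for the box problem in $d$-uniform hypergraphs.

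\subsection{Existing Results II: Avoiding Large Configurations with Two Colors}

Erd\H{o}s et al.\ \cite{EGMRSS2} asked whether every subset of $\R^n$ with sufficiently many points, in terms of $n$, can be avoided by a $2$-coloring of $\R^n$. Conlon and Fox gave an answer in which the number of points also depends on the diameter. Call a set \emph{$1$-separated} if its points are at distance at least $1$ from each other.

\begin{thmC}[Conlon and Fox \cite{CF}]
Let $R>2$. If $X\subseteq\R^n$ is $1$-separated, has diameter at most $R-1$, and $|X|>10^{4n}\log_2R$, then some $2$-coloring of $\R^n$ avoids $X$.
\end{thmC}

They prove more, namely that one of the two colors can be taken free of unit distances. For that stronger conclusion an exponential dependence on $n$ is necessary, see \cite[Theorem 1.2]{CF}.

\subsection{New Results II: Arbitrary Configurations and Direct Products}

The lower bounds in Theorem \ref{Box} are special cases of two general results. The \emph{aspect ratio} of $X$ is its diameter divided by the least distance between two of its points.

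\begin{thm}\label{General}
Let $X$ have $k\geq2$ points, affine dimension $D$, and aspect ratio $\rho$. Then for all $r\geq2$
\[
N(X,r)>c\,\frac{k\log r}{D\,\log(2\rho\log (2k))}.
\]
\end{thm}

For direct products there is a bound which does not depend on the geometry of the factors.

\begin{thm}\label{Product}
Let $X=X_1\times\cdots\times X_d$, where each $X_i$ is a finite configuration of $k_i\geq2$ points, and let $K=k_1+\cdots+k_d$. Then for all $r\geq2$
\[
N(X,r)>c\,\frac{k_1\cdots k_d\,\log r}{K^2\log K}.
\]
\end{thm}

In both theorems $c>0$ is absolute and the colorings are Borel measurable. Taking $r=2$ in Theorem \ref{General} reduces the dependence on $n$ in Theorem C from exponential to essentially quadratic.

\begin{cor}\label{Two}
Let $R\geq1$. If $X\subseteq\R^n$ is $1$-separated, has diameter at most $R$, and $|X|\geq Cn^2\log(2nR)$, then some $2$-coloring of $\R^n$ avoids $X$.
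\end{cor}

\subsection{Notations and Outline}

The letters $c$ and $C$ denote positive absolute constants which may change from line to line, while $c_0,c_1,C_0$ are fixed. Logarithms without a subscript are natural. We use $|\cdot|$ for Euclidean norms and cardinalities, and $\|\cdot\|_{\op}$ and $\|\cdot\|_{\HS}$ for the operator and Hilbert--Schmidt norms.

The copies of $X$ in $\R^n$ depend on about $nD$ parameters, whereas a given copy is monochromatic in a random coloring with probability about $r^{1-k}$. The idea of comparing these two quantities for a random periodic coloring is that of Conlon and Fox \cite{CF}, who color Voronoi cells and count sign patterns. We color instead by the signs of smooth Gaussian fields. This allows us to replace the count by the classical chaining argument, see for example \cite[Chapter 8]{Ver}, and to pay only a logarithmic factor per parameter. That factor is independent of $n$, which is what gives the exact dependence on $r$.

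Section \ref{Sphere} contains the probabilistic argument, in the setting of an abstract family of tuples on a sphere. In Section \ref{Single} we map $\R^n$ to a sphere by way of a torus, and deduce Theorem \ref{General} and Corollary \ref{Two}. Using one torus for each scale gives Theorem \ref{Product} in Section \ref{Many}. In Section \ref{Upper} we prove the upper bound for boxes, and with it Theorem \ref{Box} and Corollary \ref{Base}.


\section{Model case: families of tuples on a sphere}\label{Sphere}

Let $S$ be the unit sphere of a finite-dimensional Euclidean space $H$, and let $k\geq2$. We measure the distance between tuples $u=(u_1,\dots,u_k)$ and $v=(v_1,\dots,v_k)$ in $S^k$ by
\[
\|u-v\|_\infty:=\max_{1\leq i\leq k}|u_i-v_i|.
\]
Given $0<\kappa\leq1$, $A\geq2$, and $P\geq1$, we call a family $\F\subseteq S^k$ \emph{$(\kappa,A,P)$-regular} if
\begin{itemize}
\item[(a)] $0\leq\langle u_i,u_j\rangle\leq1-\kappa$ for all $u\in\F$ and all $i\neq j$, and
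\item[(b)] for each $0<\eta\leq1$, the family $\F$ is a union of at most $(A/\eta)^P$ sets of diameter at most $\eta$.
\end{itemize}
All of our colorings come from the following statement, in which the dimension of $H$ plays no role.

\begin{prop}[Coloring Lemma]\label{Coloring}
There is an absolute constant $C_0$ with the following property. If $\F\subseteq S^k$ is $(\kappa,A,P)$-regular and $m$ is a positive integer with
\begin{equation}\label{Condition}
mk\geq C_0\,P\log\bigl(A\kappa^{-1}\log(2k)\bigr),
\end{equation}
then $S$ has a Borel coloring with at most $2^m$ colors in which no member of $\F$ is monochromatic.
\end{prop}

\subsection{Proof of Proposition \ref{Coloring}}

Put $M:=mk$ and
\[
q:=2+\lceil2\kappa^{-1}\log(100k)\rceil,
\]
so that $q\geq\kappa^{-1}$ and
\begin{equation}\label{q}
(1-\kappa/2)^{q-2}\leq\frac1{100k}.
\end{equation}
Let $g_1,\dots,g_m$ be independent standard Gaussian vectors in the tensor power $H^{\otimes q}$. We color a point $w\in S$ by the signs of the $m$ numbers $\langle g_l,w^{\otimes q}\rangle$, counting $0$ as positive. This is a Borel coloring with at most $2^m$ colors.

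For $u\in S^k$ let $\Psi(u):\R^k\to H^{\otimes q}$ be the linear map sending the $i$th basis vector to $u_i^{\otimes q}$. Let $G:H^{\otimes q}\to\R^m$ be the map with rows $g_1,\dots,g_m$, and consider the $m\times k$ matrix
\[
F(u):=G\,\Psi(u)=\bigl(\langle g_l,u_i^{\otimes q}\rangle\bigr)_{l,i}.
\]
Let $\CC$ be the set of $m\times k$ matrices in which each row is either entirely non-negative or entirely non-positive. If $u$ is monochromatic, then $F(u)\in\CC$. We will show that with positive probability $F(u)$ stays away from $\CC$ for all $u\in\F$. Distances between matrices are taken in the Hilbert--Schmidt norm.

We need two ingredients. The first says that $\Psi(u)$ is close to an isometry, and that it varies with $u$ at a rate which is only logarithmic in $k$.

\begin{lem}[Tensor powers]\label{Tensor}
Let $u,v\in\F$. Then $\|\Psi(u)^*\Psi(u)-I\|_{\op}\leq1/100$. If moreover $\|u-v\|_\infty\leq\eta\leq\kappa/4$, then
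\[
\|\Psi(u)-\Psi(v)\|_{\op}\leq2q\eta.
\]
\end{lem}

The second consists of two estimates for a single Gaussian matrix.

\begin{lem}[Gaussian matrices]\label{Gauss}
Let $L:\R^k\to H^{\otimes q}$ be a fixed linear map.
\begin{itemize}
\item[(i)] For every $s>0$ we have $\PP\bigl(\|GL\|_{\HS}>(1+s)\|L\|_{\op}\sqrt M\,\bigr)\leq e^{-s^2M/2}$.
\item[(ii)] If $\|L^*L-I\|_{\op}\leq1/100$, then $\PP\bigl(\dist(GL,\CC)<\sqrt M/15\bigr)\leq2e^{-M/480}$.
\end{itemize}
\end{lem}

Both lemmas are proved in Section \ref{Lemmas}. We first use them to finish the argument.

\begin{proof}[Proof of Proposition \ref{Coloring}]
Set $\Lambda:=P\log(1000qA)$ and note that $\Lambda\geq7$. Since $q\leq C\kappa^{-1}\log(2k)$, condition \eqref{Condition} with $C_0$ large implies that $M\geq1000\Lambda$.

For $j\geq0$ let $\eta_j:=2^{-j}/(1000q)$, so that $\eta_j\leq\kappa/4$. By (b) there is a subset $\F_j\subseteq\F$ such that every member of $\F$ lies within $\eta_j$ of a member of $\F_j$, and
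\[
|\F_j|\leq(A/\eta_j)^P\leq e^{(j+1)\Lambda}.
\]
For each $u\in\F_{j+1}$ fix a parent $\pi_j(u)\in\F_j$ with $\|u-\pi_j(u)\|_\infty\leq\eta_j$. Consider the conditions
\begin{align}
\dist(F(u),\CC)&\geq\sqrt M/15 &&\text{for all $u\in\F_0$},\label{Root}\\
\|F(u)-F(\pi_j(u))\|_{\HS}&\leq2q\eta_j(j+2)\sqrt M&&\text{for all $j\geq0$ and $u\in\F_{j+1}$}.\label{Link}
\end{align}
We apply Lemma \ref{Tensor}, together with Lemma \ref{Gauss}(ii) for \eqref{Root} and Lemma \ref{Gauss}(i) with $s=j+1$ for \eqref{Link}. The probability that one of the conditions fails is at most
\[
2e^{\Lambda-M/480}+\sum_{j\geq0}e^{(j+2)\Lambda-(j+1)^2M/2}\leq2e^{-\Lambda}+\sum_{j\geq0}e^{-(j+1)\Lambda}<1.
\]
We may therefore fix $G$ so that \eqref{Root} and \eqref{Link} hold.

Let $u\in\F_j$ for some $j$. Following parents from $u$ back to $\F_0$, and using $\sum_{j\geq0}(j+2)2^{-j}=6$, we find that
\[
\dist(F(u),\CC)\geq\Bigl(\frac1{15}-\frac{12}{1000}\Bigr)\sqrt M\geq\frac{\sqrt M}{20}.
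\]
The union of the sets $\F_j$ is dense in $\F$ and $F$ is continuous, so the same bound holds for every $u\in\F$. Hence no member of $\F$ is monochromatic.
\end{proof}

\subsection{Proof of Lemmas \ref{Tensor} and \ref{Gauss}}\label{Lemmas}

\begin{proof}[Proof of Lemma \ref{Tensor}]
The operator norm of a symmetric matrix is at most its largest absolute row sum. The matrix $\Psi(u)^*\Psi(u)$ has entries $\langle u_i,u_j\rangle^q$. These equal $1$ on the diagonal, and by (a) and \eqref{q} they lie in $[0,1/(100k)]$ off the diagonal. This proves the first claim.

For the second claim let $\Gamma$ be the Gram matrix of the vectors $u_i^{\otimes q}-v_i^{\otimes q}$, so that $\|\Gamma\|_{\op}=\|\Psi(u)-\Psi(v)\|_{\op}^2$. Changing one tensor factor at a time shows that $\Gamma_{ii}\leq q^2\eta^2$. Now let $i\neq j$, and for $s,t\in[0,1]$ put
\[
h(s,t):=\bigl\langle v_i+s(u_i-v_i),\,v_j+t(u_j-v_j)\bigr\rangle.
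\]
Both vectors in this inner product have norm at most $1$. It follows that $|\partial_sh|,|\partial_th|\leq\eta$, that $|\partial_s\partial_th|\leq\eta^2$, and that $|h-\langle v_i,v_j\rangle|\leq2\eta\leq\kappa/2$. By (a) we then have $|h|\leq1-\kappa/2$. Since
\[
\Gamma_{ij}=\int_0^1\!\!\int_0^1\partial_s\partial_t(h^q)\,ds\,dt=\int_0^1\!\!\int_0^1\bigl(q(q-1)h^{q-2}\,\partial_sh\,\partial_th+qh^{q-1}\,\partial_s\partial_th\bigr)\,ds\,dt,
\]
estimate \eqref{q} gives $|\Gamma_{ij}|\leq q^2\eta^2/(100k)$. Summing over a row, we get $\|\Gamma\|_{\op}\leq(1+\frac1{100})q^2\eta^2\leq(2q\eta)^2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Gauss}]
Let $Z$ be an $m\times k$ matrix of independent standard Gaussians and let $\Sigma:=L^*L$. Then $GL$ has the same law as $Z\Sigma^{1/2}$, because both have independent centered Gaussian rows with covariance $\Sigma$. As $\E\|Z\|_{\HS}\leq\sqrt M$, Gaussian concentration \cite[Theorem 5.6]{BLM} gives
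\begin{equation}\label{Norm}
\PP\bigl(\|Z\|_{\HS}>(1+s)\sqrt M\,\bigr)\leq e^{-s^2M/2}.
\end{equation}
Part (i) follows, since $\|Z\Sigma^{1/2}\|_{\HS}\leq\|L\|_{\op}\|Z\|_{\HS}$.

For (ii), choose $\lfloor k/2\rfloor$ disjoint pairs of entries in each row of $Z$. This makes at least $M/3$ pairs in total. Call a pair \emph{split} if one of its entries is at least $1$ and the other is at most $-1$. The pairs are split independently, each with probability greater than $1/20$. By Chernoff's bound there are at least $M/120$ split pairs, except with probability $e^{-M/480}$. A matrix in $\CC$ differs from $Z$ by at least $1$ in some entry of each split pair, so in this case
\[
\dist(Z,\CC)\geq\sqrt{M/120}\geq\sqrt M/11.
\]
On the other hand $\|\Sigma^{1/2}-I\|_{\op}\leq\|\Sigma-I\|_{\op}\leq1/100$. By \eqref{Norm} with $s=1$ we therefore have $\|Z\Sigma^{1/2}-Z\|_{\HS}\leq\sqrt M/50$, except with probability $e^{-M/2}$. Since $\frac1{11}-\frac1{50}>\frac1{15}$, part (ii) follows.
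\end{proof}


\section{Proof of Theorem \ref{General}: A single scale}\label{Single}

The copies of $X$ in $\R^n$ do not form a compact family, so we pass to a torus. Reducing each coordinate modulo a multiple of $\diam X$ would cost a factor $\log n$, and so lose the exact dependence on $r$. We can take the periods smaller by a factor $\sqrt n$ if we first choose coordinates in which every vector is spread out. These are supplied by the following theorem.

\begin{thmD}[Kashin \cite{Kashin}]
There is an absolute constant $0<c_0\leq1$ such that for every $n\geq1$ there is a linear map $T:\R^n\to\R^{2n}$ satisfying
\[
\frac1{2n}\sum_{j=1}^{2n}(Tx)_j^2=|x|^2\qquad\text{and}\qquad\frac1{2n}\sum_{j=1}^{2n}|(Tx)_j|\geq c_0|x|\qquad\text{for all $x\in\R^n$}.
\]
\end{thmD}

\subsection{From $\R^n$ to a Torus and a Sphere}

Let $\T:=\R/2\pi\Z$. We give $\T^{2n}$ the translation invariant metric defined by
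\[
\|\theta\|^2:=\frac1{2n}\sum_{j=1}^{2n}\dist(\theta_j,2\pi\Z)^2.
\]
Cutting each circle into $\lceil2\pi/\eta\rceil$ equal arcs shows that for $0<\eta\leq1$
\begin{equation}\label{Cover}
\text{$\T^{2n}$ is a union of at most $(8/\eta)^{2n}$ sets of diameter at most $\eta$.}
\end{equation}
Define a map $\phi$ from $\T^{2n}$ to the unit sphere of $\R^{4n+1}$ by
\[
\phi(\theta):=\frac1{\sqrt2}\Bigl(1,\frac{\cos\theta_1}{\sqrt{2n}},\frac{\sin\theta_1}{\sqrt{2n}},\dots,\frac{\cos\theta_{2n}}{\sqrt{2n}},\frac{\sin\theta_{2n}}{\sqrt{2n}}\Bigr).
\]
Then
\begin{equation}\label{Inner}
\langle\phi(\theta),\phi(\theta')\rangle=1-\frac1{4n}\sum_{j=1}^{2n}\bigl(1-\cos(\theta_j-\theta_j')\bigr)\in[0,1],
\end{equation}
and since $1-\cos a\leq a^2/2$ it follows that $|\phi(\theta)-\phi(\theta')|\leq\|\theta-\theta'\|$.

\begin{lem}[Wrapping at scale $R$]\label{Wrap}
There is an absolute constant $0<c_1\leq1$ such that for all $n\geq1$ and $R>0$ there is a homomorphism $\tau_R:\R^n\to\T^{2n}$ with $\|\tau_R(x)\|\leq|x|/R$ for all $x$, and
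\[
\langle\phi(\tau_R(x)),\phi(\tau_R(y))\rangle\leq1-c_1\frac{|x-y|^2}{R^2}\qquad\text{whenever $|x-y|\leq R$.}
\]
\end{lem}

\begin{proof}
Let $\tau_R(x)$ be the reduction of $\frac{c_0}{4R}Tx$ modulo $2\pi\Z^{2n}$, with $T$ as in Theorem D. The first bound is immediate.

Let $0<|x-y|\leq R$, and put $z_j:=|(T(x-y))_j|/|x-y|$. The average of the $z_j$ is at least $c_0$, and the average of their squares is $1$. The indices with $z_j<c_0/4$ contribute at most $c_0/4$ to the first average, and so do those with $z_j>4/c_0$. The remaining indices contribute at least $c_0/2$, so by Cauchy--Schwarz they form a proportion at least $c_0^2/4$ of all indices. For each of them the angle $a_j:=\frac{c_0}{4R}|x-y|z_j$ satisfies
\[
\frac{c_0^2|x-y|}{16R}\leq a_j\leq1,
\]
and hence $1-\cos a_j\geq a_j^2/3$. The second bound now follows from \eqref{Inner}, with $c_1=c_0^6/6144$.
\end{proof}

\subsection{Proof of Theorem \ref{General} and Corollary \ref{Two}}

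\begin{proof}[Proof of Theorem \ref{General}]
We may assume that $X=\{p_1,\dots,p_k\}\subseteq\R^D$ with $p_1=0$. Let $R:=\diam X$. Every isometric copy of $X$ in $\R^n$ has the form $\{x+Up_1,\dots,x+Up_k\}$, where $x\in\R^n$ and $U:\R^D\to\R^n$ is a linear isometry. Let $\Phi:=\phi\circ\tau_R$, and let $\F$ be the family of all tuples
\[
\bigl(\Phi(x+Up_i)\bigr)_{i=1}^k=\bigl(\phi(\tau_R(x)+\tau_R(Up_i))\bigr)_{i=1}^k.
\]
The distances between distinct points of $X$ lie in $[R/\rho,R]$. By \eqref{Inner} and Lemma \ref{Wrap}, condition (a) holds with $\kappa=c_1\rho^{-2}$.

We turn to (b). Since $|p_i|\leq R$, the tuples coming from $(x,U)$ and $(x',U')$ are at distance at most
\[
\|\tau_R(x)-\tau_R(x')\|+\|U-U'\|_{\op}.
\]
By \eqref{Cover}, the torus is a union of at most $(16/\eta)^{2n}$ sets of diameter at most $\eta/2$. By the usual volume comparison, the unit ball of the operator norm, in the $nD$-dimensional space of $n\times D$ matrices, is covered by at most $(1+8/\eta)^{nD}$ balls of radius $\eta/4$. So (b) holds with $A=16$ and $P=3nD$.

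Take $m:=\lfloor\log_2r\rfloor\geq\frac12\log r$. Since $\log(A\kappa^{-1}\log(2k))\leq C\log(2\rho\log(2k))$, condition \eqref{Condition} holds whenever
\[
n\leq c\,\frac{k\log r}{D\,\log(2\rho\log(2k))}.
\]
For such $n$, composing $\Phi$ with the coloring of Proposition \ref{Coloring} gives a Borel coloring of $\R^n$ which has at most $r$ colors and avoids $X$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Two}]
Let $C_1$ be a large absolute constant. It is enough to avoid a subset $X'\subseteq X$ with exactly $k=\lceil C_1n^2\log(2nR)\rceil$ points. This subset has $D\leq n$ and $\rho\leq R$, and
\[
\log(2\rho\log(2k))\leq\log(2R)+\log(2k)\leq\log(4C_1)+4\log(2nR).
\]
Theorem \ref{General} therefore gives $N(X',2)>n$ once $C_1$ is large enough.
\end{proof}


\section{Proof of Theorem \ref{Product}: Many scales}\label{Many}

A direct product may have an arbitrarily large aspect ratio. However, its distances cluster around at most $K$ scales, and we use a separate torus for each of them. The number of parameters stays small because each point of a copy is a sum of vectors taken from a short list, and the maps $\tau_R$ are homomorphisms.

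\begin{lem}[Scales of a product]\label{Scales}
Let $X$ and $K$ be as in Theorem \ref{Product}. There is a set $\TT$ of at most $K$ positive numbers such that the distance between any two distinct points of $X$ lies in $[t,Kt]$ for some $t\in\TT$.
\end{lem}

\begin{proof}
Choose a spanning tree of minimal total length on each $X_i$, and let $\TT$ be the set of lengths of the edges of these trees. Let $p\neq p'$ be points of $X_i$, and let $t_i$ be the length of the longest edge on the path joining them in the tree. Then $|p-p'|\leq k_it_i$ by the triangle inequality. Also $|p-p'|\geq t_i$, since otherwise exchanging that edge for $pp'$ would shorten the tree.

Given two distinct points of $X$, let $t$ be the largest of the numbers $t_i$ over the factors in which they differ. Their distance is at least $t$ and at most $(k_1+\cdots+k_d)t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Product}]
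Let $k:=k_1\cdots k_d$, and define a map from $\R^n$ to the unit sphere of $(\R^{4n+1})^{\TT}$ by
\[
\Phi(x):=|\TT|^{-1/2}\bigl(\phi(\tau_{Kt}(x))\bigr)_{t\in\TT}.
\]
Let $\F$ be the family of $k$-tuples obtained by applying $\Phi$ to the isometric copies of $X$ in $\R^n$, with the entries indexed by the points of $X$.

The inner product $\langle\Phi(x),\Phi(y)\rangle$ is an average of $|\TT|\leq K$ numbers in $[0,1]$. If $x$ and $y$ are distinct points of a copy of $X$, then by Lemmas \ref{Scales} and \ref{Wrap} one of these numbers is at most $1-c_1K^{-2}$. So (a) holds with $\kappa=c_1K^{-3}$.

An isometric embedding of $X$ is the restriction of an affine map. It therefore has the form
\[
(p_1,\dots,p_d)\longmapsto x+y_{1,p_1}+\cdots+y_{d,p_d}
\]
for some $x\in\R^n$ and some $K$ vectors $y_{i,p}\in\R^n$, where $1\leq i\leq d$ and $p\in X_i$. The corresponding member of $\F$ is determined by the points
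\[
\tau_{Kt}(x)\quad\text{and}\quad\tau_{Kt}(y_{i,p})\qquad(t\in\TT,\ 1\leq i\leq d,\ p\in X_i)
\]
of $\T^{2n}$, of which there are at most $K(K+1)\leq2K^2$. Each block of each entry of the tuple is $|\TT|^{-1/2}$ times the value of $\phi$ at a sum of $d+1\leq K$ of these points. If every one of the points moves by at most $\eta/K$, then the tuple moves by at most $\eta$. By \eqref{Cover}, condition (b) holds with $A=8K$ and $P=4nK^2$.

Since $k\leq2^K$, we have $\log(A\kappa^{-1}\log(2k))\leq C\log K$. With $m=\lfloor\log_2r\rfloor$, condition \eqref{Condition} therefore holds whenever $n\leq c\,k\log r/(K^2\log K)$. Composing $\Phi$ with the coloring of Proposition \ref{Coloring} completes the proof.
\end{proof}


\section{Proof of Theorem \ref{Box}}\label{Upper}

The lower bound in (i) is Theorem \ref{General} with $k=2^d$, $D=d$, and $\rho=\sqrt d$. The lower bound in (ii) is Theorem \ref{Product} with all $k_i=2$. Both upper bounds follow by applying the next proposition, with $\delta=1/r$, to the largest color class in $V$.

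\begin{prop}\label{Density}
Let $B$ be a $d$-dimensional box, let $0<\delta\leq1$, and let $n\geq2^{d+10}\lceil\log_2(2/\delta)\rceil$. There is a finite non-empty set $V\subseteq\R^n$ such that every subset of $V$ with at least $\delta|V|$ elements contains an isometric copy of $B$.
\end{prop}

\subsection{Proof of Proposition \ref{Density}}

As in the arguments of Erd\H{o}s \cite{Erd} and of Frankl and R\"odl \cite{FR}, we add one side at a time. To ensure that the density is merely squared at each step, up to a factor of $2$, we use a spectral estimate in place of the Frankl--Wilson theorem. It rests on standard properties of Krawtchouk polynomials, and we include the proof in Section \ref{Kraw}.

\begin{lem}[Pairs at a fixed Hamming distance]\label{Pairs}
Let $w\geq10$ be even and let $(v,v')$ be a uniformly random pair of points of $\{0,1\}^{64w}$ at Hamming distance $w$. If $E\subseteq\{0,1\}^{64w}$ has density $\alpha$, then
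\[
\PP(v\in E\text{ and }v'\in E)\geq\alpha^2-2^{-w/2}\alpha.
\]
\end{lem}

\begin{proof}[Proof of Proposition \ref{Density}]
Let $B$ have side lengths $t_1,\dots,t_d$. Put $\ell:=\lceil\log_2(2/\delta)\rceil$ and $w_i:=2^{i+3}\ell$, and define
\[
V_i:=\frac{t_i}{\sqrt{w_i}}\,\{0,1\}^{64w_i}\qquad\text{and}\qquad V:=V_1\times\cdots\times V_d.
\]
The set $V$ lies in a space of dimension $64(w_1+\cdots+w_d)\leq2^{d+10}\ell$, and points of $V_i$ at Hamming distance $w_i$ are at Euclidean distance $t_i$. Let $\delta_i:=2(\delta/2)^{2^i}$, so that $\delta_0=\delta$, $\delta_i=\delta_{i-1}^2/2$, and $2^{-w_i/2}\leq\delta_{i-1}/2$.

Let $E_0\subseteq V$ have density at least $\delta$. For $1\leq i\leq d$ we will find $v_i,v_i'\in V_i$ with $|v_i-v_i'|=t_i$ such that
\[
E_i:=\{z\in V_{i+1}\times\cdots\times V_d\,:\,(v_i,z)\in E_{i-1}\text{ and }(v_i',z)\in E_{i-1}\}
\]
has density at least $\delta_i$. Here the empty product is a single point.

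Suppose that $E_{i-1}$ has density $\alpha\geq\delta_{i-1}$, and let $\alpha(z)$ be the density in $V_i$ of its fiber over $z$. Choose $(v_i,v_i')$ at random as in Lemma \ref{Pairs}. By that lemma and Cauchy--Schwarz, the expected density of $E_i$ is at least
\[
\E_z\bigl(\alpha(z)^2-2^{-w_i/2}\alpha(z)\bigr)\geq\alpha^2-2^{-w_i/2}\alpha\geq\alpha^2/2\geq\delta_i,
\]
so a suitable pair exists. Finally $E_d$ is non-empty, which says that $\{v_1,v_1'\}\times\cdots\times\{v_d,v_d'\}\subseteq E_0$.
\end{proof}

\subsection{Proof of Lemma \ref{Pairs} and Corollary \ref{Base}}\label{Kraw}

\begin{proof}[Proof of Lemma \ref{Pairs}]
Let $h:=64w$. The operator which averages a function on $\{0,1\}^h$ over Hamming spheres of radius $w$ is diagonalized by the characters. On a character of weight $j$ it has the eigenvalue $\lambda_j=K_w(j)/\binom hw$, where $K_i(j)$ is the coefficient of $\zeta^i$ in $(1-\zeta)^j(1+\zeta)^{h-j}$. As $\lambda_0=1$, it suffices by Parseval's identity to show that $\lambda_j\geq-2^{-w/2}$ for all $j$. Since $w$ is even we have $K_w(h-j)=K_w(j)$, so we may assume that $y:=h-2j\geq0$. We use the identities \cite[Chapter 5]{MS}
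\[
(i+1)K_{i+1}(j)=yK_i(j)-(h-i+1)K_{i-1}(j)\qquad\text{and}\qquad\sum_{j=0}^h\binom hjK_w(j)^2=2^h\binom hw.
\]

Suppose first that $y\geq16w$, so that $y^2\geq4wh$. We claim that $(i+1)K_{i+1}(j)\geq\frac y2K_i(j)>0$ for $0\leq i<w$. This is true for $i=0$, since $K_0(j)=1$ and $K_1(j)=y$. If it is true for $i-1$, then $K_i(j)>0$ and
\[
(h-i+1)K_{i-1}(j)\leq\frac{2ih}yK_i(j)\leq\frac y2K_i(j),
\]
so the recurrence gives the claim for $i$. Hence $\lambda_j>0$.

Suppose now that $0\leq y<16w$. The binary entropy function satisfies $H_2(p)\geq4p(1-p)$, so
\[
\binom hj\geq\frac{2^{hH_2(j/h)}}{h+1}\geq\frac{2^{h-y^2/h}}{h+1}\geq\frac{2^{h-4w}}{h+1}.
\]
Keeping a single term in the second identity, and using $\binom hw\geq(h/w)^w=2^{6w}$, we obtain
\[
\lambda_j^2\leq\frac{2^h}{\binom hj\binom hw}\leq(64w+1)\,2^{-2w}\leq2^{-w},
\]
where the last step holds because $w\geq10$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Base}]
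Let $\ell:=\lfloor n/2^{d+10}\rfloor$ and assume that $\ell\geq2$. Proposition \ref{Density} with $\delta=2^{1-\ell}$ shows that $\chi(\R^n,B)>2^{\ell-1}$, which gives the lower bound in (i). Theorem \ref{Box}(ii) gives
\[
\chi(\R^n,B)\leq\bigl\lceil\exp\bigl(Cn\,d^2\log(2d)\,2^{-d}\bigr)\bigr\rceil,
\]
and Theorem \ref{Box}(i) gives the same for $Q_d$ with $d$ in place of $d^2$. The upper bounds in (i) follow, since $d^2\log(2d)\,2^{-d}$ is bounded.

For (ii), Theorem \ref{Box}(i) shows that $Q_d$ is unavoidable when $2^d\leq cs$, and that it can be unavoidable only if $2^d\leq Cs\,d\log(2d)$. For large $s$ the latter inequality implies that $d\leq\log_2s+O(\log\log s)$.
\end{proof}


\end{document}
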